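\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb C\mathrm P}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\Hor}{\mathcal H}
\newcommand{\DC}{\mathcal{DC}_2}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}
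\newcommand{\im}{\operatorname{Im}}

\title{Optimal transport between positive currents and Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Does the optimal deformation of hypersurfaces detect the curvature of the ambient space? We show that it does, once hypersurfaces are completed to closed positive $(1,1)$--currents.

On a compact K\"ahler manifold with a volume form, we endow the currents in a K\"ahler class with a compact geodesic distance. On Riemann surfaces it is the Wasserstein distance. On projective space it induces the Wasserstein--Hermitian metric of Antonini, Cavalletti and Lerario on smooth hypersurfaces of every degree.

Our main result is a Lott--Sturm--Villani theorem for this space. The volume form has nonnegative Ricci curvature if and only if the entropies of the Monge--Amp\`ere measure are displacement convex, and if and only if the associated parabolic Monge--Amp\`ere flows are contractions. In every dimension the admissible entropies are those that McCann's condition allows in \emph{real dimension two}, and this is sharp.

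As applications we obtain density bounds along geodesics and a dimension--free Brunn--Minkowski inequality. We also identify the Anomaly flow with conformally K\"ahler data as the gradient flow of the entropy, and start it from an arbitrary current.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Does the optimal deformation of hypersurfaces detect the curvature of the ambient space? For probability measures the analogous question has a celebrated answer. Diffusion equations are gradient flows of entropies for the Wasserstein distance \cite{JKO,Otto}, and these entropies are convex along geodesics exactly when the Ricci curvature is nonnegative \cite{McCann,CMS,vRS,LV,Sturm}.

P.~Antonini, F.~Cavalletti and A.~Lerario \cite{ACL} introduced an optimal transport problem between hypersurfaces of degree $d$ in $\CP^n$. They proved that it defines a complete geodesic distance, which is K\"ahler away from the discriminant. Compactness, and extensions to cycles of any codimension, were obtained in \cite{Yang,CCL}. These works study one finite--dimensional family at a time. In this paper we place the hypersurfaces of all degrees in a single space, and prove that both halves of the classical answer hold there.

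\subsection{Optimal transport between currents}

The case $n=1$ shows what to look for. A hypersurface is then a finite set, whose entropy is infinite. Curvature appears on the closure of these configurations, the space of all probability measures. Let $\nu$ be the area form and $J$ the complex structure, and view a smooth measure as a $2$--form $\omega$. The Benamou--Brenier \cite{BB} kinetic energy of a velocity field $w$ is
\[
\int |w|^2\,\omega=\int\omega(w,Jw)\,d\nu .
\]
The right--hand side makes sense in every dimension. If $\omega$ is the current of integration on a hypersurface, and $\nu$ the Riemannian volume, it is the squared $L^2$ norm of the normal velocity, which is the energy of \cite{ACL}.

Throughout, $(X,\theta)$ is a compact connected K\"ahler manifold of complex dimension $n$, $V:=\int_X\theta^n$, and $\nu$ is a smooth positive volume form of mass one. We set $dd^c:=2i\partial\dbar$. We denote by $\T$ the set of closed positive $(1,1)$--currents in the class of $\theta$, and by $\K\subset\T$ the set of K\"ahler forms. Each $T\in\T$ is written as $T=\theta+dd^c\varphi_T$ with $\int\varphi_T\,d\nu=0$.

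\begin{definition}[The Wasserstein distance between K\"ahler forms]
For $\omega_0,\omega_1\in\K$ we set
\begin{equation}\label{eq:W}
W(\omega_0,\omega_1)^2:=\inf\int_0^1\!\!\int_X\omega_s(w_s,Jw_s)\,d\nu\,ds .
\end{equation}
The infimum runs over smooth curves $\omega_s\in\K$ joining them and smooth real vector fields $w_s$ satisfying the continuity equation $\partial_s\omega_s+\mathcal L_{w_s}\omega_s=0$.
\end{definition}

On $\CP^n$ we always take $\theta=\omega_{\mathrm{FS}}/n$, where lines have Fubini--Study area $\pi$, and we let $\nu$ be the normalized Fubini--Study volume. A homogeneous polynomial $p$ of degree $d$ then gives the current $T_p:=\frac{\pi}{nd}[p=0]\in\T$.

\begin{theorem}[The Wasserstein space of currents]\label{thm:space}
The function $W$ extends continuously to a distance on $\T$ which induces the weak topology. The space $(\T,W)$ is compact and geodesic, and
\begin{equation}\label{eq:upper}
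W(T,T')^2\le 2\pi\|\varphi_T-\varphi_{T'}\|_{L^2(\nu)} .
\end{equation}
On $\CP^n$, if $p_s$ is a smooth curve of polynomials avoiding the discriminant, the $W$--length of $T_{p_s}$ equals the inner Wasserstein length of $p_s$ defined in \cite{ACL}.
\end{theorem}

\subsection{Ricci curvature and displacement convexity}

The measure attached to a hypersurface in \cite{ACL} is its normalized volume, which corresponds to $T\wedge\theta^{n-1}$. The measure that detects Ricci curvature turns out to be a different one: the Monge--Amp\`ere measure
\[
\frac{T^n}{V}=\rho_T\,\nu .
\]
When $T$ is the mean current of a Gaussian random hypersurface without base points, this is the mean distribution of the solutions of $n$ independent equations. So we transport the equations, and we measure the entropy of their solutions.

Let $\T_{\Ent}$ be the set of currents of finite energy whose Monge--Amp\`ere measure has a density $\rho_T$ with $\Ent(T):=\int\rho_T\log\rho_T\,d\nu<\infty$ (see Section~\ref{sec:overview}).

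\begin{definition}[The McCann class]
Let $U$ be continuous on $[0,\infty)$ and smooth on $(0,\infty)$, with $U(0)=0$. Its \emph{pressure} is $P(r):=rU'(r)-U(r)$. We write $U\in\DC$ if
\[
P(r)>0\quad\text{and}\quad 2rP'(r)\ge P(r)\qquad\text{for all }r>0 .
\]
We set $\U(T):=\int U(\rho_T)\,d\nu$ for $T\in\T_{\Ent}$, and $\U(T):=+\infty$ otherwise.
\end{definition}

This is McCann's condition \cite{McCann} in real dimension two. It holds for $r\log r$, for $r^m$ with $m>1$, and for $-r^m$ with $\frac12\le m<1$. To each $U\in\DC$ we associate the parabolic Monge--Amp\`ere equation
\begin{equation}\label{eq:flow}
\partial_t\omega_t=dd^c\,P(\rho_{\omega_t}),
\end{equation}
which defines a semigroup $S_t:\K\to\K$ by a theorem of S.~Picard and X.~Zhang \cite{PZ}. Finally, if locally $\nu=e^{-F}\mathrm{Leb}$, the Ricci form of $\nu$ is $\Ric(\nu):=i\partial\dbar F$. It is the usual Ricci form when $\nu$ is the volume of a K\"ahler metric.

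\begin{theorem}[Ricci curvature via optimal transport of currents]\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item $\Ric(\nu)\ge0$;
\item for every $U\in\DC$ and every geodesic $(T_s)_{s\in[0,1]}$ of $(\T,W)$,
\[
\U(T_s)\le(1-s)\,\U(T_0)+s\,\U(T_1);
\]
\item for every $U\in\DC$, all $\omega,\omega'\in\K$ and all $t\ge0$,
\[
W(S_t\omega,S_t\omega')\le W(\omega,\omega').
\]
\end{enumerate}
To deduce \emph{(1)} it suffices to assume, for $U=r^m$ and an unbounded set of exponents $m$, either \emph{(3)}, or \emph{(2)} along one geodesic between each pair of K\"ahler forms.
\end{theorem}

Volume forms with $\Ric(\nu)\geq0$ exist on all Fano and Calabi--Yau manifolds. For $n=1$ the theorem is the classical characterization of nonnegatively curved surfaces. For $n>1$ it has a feature with no classical counterpart: the class $\DC$ does not shrink as $n$ grows.

\begin{corollary}[Monge--Amp\`ere measures along geodesics]\label{cor:geo}
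Assume $\Ric(\nu)\ge0$, and let $T_s$ be a geodesic with endpoints in $\T_{\Ent}$. Then $T_s\in\T_{\Ent}$ for all $s$, and the following hold.
\begin{enumerate}
\item $\|\rho_{T_s}\|_\infty\le\max\{\|\rho_{T_0}\|_\infty,\|\rho_{T_1}\|_\infty\}$. In particular, every geodesic between K\"ahler forms consists of currents with H\"older continuous potentials.
\item If $\rho_{T_i}=\mathbf 1_{A_i}/\nu(A_i)$ for $i=0,1$, then
\[
\nu(\{\rho_{T_s}>0\})^{1/2}\ge(1-s)\,\nu(A_0)^{1/2}+s\,\nu(A_1)^{1/2}.
\]
\end{enumerate}
\end{corollary}

The exponent in the classical Brunn--Minkowski inequality on $X$ is $\frac1{2n}$. The threshold $\frac12$ in $\DC$ is optimal: on every $\CP^n$, convexity fails for $U=-r^m$ when $m<\frac12$ (Proposition~\ref{prop:sharp}).

In \cite{ACL} the authors ask whether, for $n>1$, Wasserstein geodesics keep the solutions of a polynomial system from colliding. Part (1) is a statement of this kind for densities of solutions. It concerns geodesics of $\T$, not those constrained to a fixed degree.

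\subsection{Monge--Amp\`ere flows as gradient flows}

For $U=r\log r$, equation \eqref{eq:flow} reads $\partial_t\omega=dd^c\rho_\omega$. For $n=1$ it is the heat equation. On a Calabi--Yau manifold of dimension $n\ge3$, with $\nu$ given by the holomorphic volume form, D.~H.~Phong, S.~Picard and X.~Zhang \cite{PPZ} showed that it is the equation to which the Anomaly flow reduces for conformally K\"ahler data. The next result is the Jordan--Kinderlehrer--Otto theorem for this flow.

We call $U$ \emph{coercive} if $U(r)\ge c\,r\log r-C$ for some $c,C>0$. We denote by $\omega_\nu\in\K$ Yau's solution of $\rho_\omega=1$.

\begin{theorem}[The gradient flow of the entropy]\label{thm:flow}
Assume $\Ric(\nu)\ge0$ and let $U\in\DC$ be coercive. Then $S_t$ extends to a continuous semigroup of $1$--Lipschitz maps of $(\T,W)$. For all $T,T'\in\T$ and $t>0$ it satisfies the evolution variational inequality
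\begin{equation}\label{eq:EVI}
\tfrac12W(S_tT,T')^2-\tfrac12W(T,T')^2+t\,\U(S_tT)\le t\,\U(T').
\end{equation}
For $U=r\log r$ and any $T\in\T$, the curve $T_t=S_tT$ satisfies
\[
\Ent(T_t)\le\frac{W(T,\omega_\nu)^2}{2t},
\]
solves $\partial_tT_t=dd^c\rho_{T_t}$ in the sense of distributions for $t>0$, and converges to $\omega_\nu$ as $t\to\infty$.
\end{theorem}

The initial datum can be, for instance, a singular or nonreduced hypersurface. By \cite{MS}, inequality \eqref{eq:EVI} also implies that, for data in $\T_{\Ent}$, the minimizing movement scheme of $\Ent$ in $(\T,W)$ converges to the flow.

\subsection{Relation to earlier work}

The direct implications rest on a Bochner formula on $\K$ (Proposition~\ref{prop:bochner}), whose positivity is reminiscent of Berndtsson's curvature formula for direct images \cite{Bern}. To pass from it to \eqref{eq:EVI}, and from \eqref{eq:EVI} to convexity, we use the Eulerian method of Otto--Westdickenberg \cite{OW} and Daneri--Savar\'e \cite{DS}. The classical proof of the converse localizes measures in small balls. This is impossible here, since for $n>1$ a nonzero closed positive $(1,1)$--current cannot be supported in a small ball. We replace it with a calibration argument.

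Transport of closed differential forms has been studied with other costs in \cite{Don,BD,DG}. The space $\K$ also carries other well--known metrics. For Mabuchi's metric the entropy is convex when $\Ric(\nu)\ge0$, as a consequence of \cite{BeBe}; see also the recent preprint \cite{Ent} on entropy convexity and Ricci bounds. That metric is not the Wasserstein metric for $n=1$, and hypersurfaces do not belong to its completion. Berman and Lu \cite{BL} consider an Otto--type metric in which the underlying Riemannian metric varies with the measure, whereas in \eqref{eq:W} the volume form is fixed. To our knowledge Theorems~\ref{thm:main} and~\ref{thm:flow} are new for every $n\ge2$.

We leave two questions open for $n\ge2$: whether geodesics between K\"ahler forms are unique, and whether convexity of $\Ent$ alone forces $\Ric(\nu)\ge0$.

\subsection{Structure of the paper}

Section~\ref{sec:overview} lists the results we quote. Section~\ref{sec:riem} develops the Riemannian calculus on $\K$. Theorem~\ref{thm:space} is proved in Section~\ref{sec:metric}. In Section~\ref{sec:direct} we prove Theorem~\ref{thm:flow}, the direct implications of Theorem~\ref{thm:main}, and Corollary~\ref{cor:geo}. Section~\ref{sec:converse} contains the converse implications and the sharpness of the exponent.

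\section{A quick overview on pluripotential theory}\label{sec:overview}

We refer to \cite{GZbook} for the background. A current $T\in\T$ has \emph{finite energy} if its non--pluripolar product $T^n$ has mass $V$ and $\varphi_T\in L^1(T^n)$. This holds when $\varphi_T$ is bounded. We use the following facts.

\begin{enumerate}
\item[(F1)] The set $\T$ is weakly compact, and $T_j\to T$ weakly if and only if $\varphi_{T_j}\to\varphi_T$ in $L^2(\nu)$ \cite{GZbook}. The subset $\K$ is dense \cite{Dem}.
\item[(F2)] Every smooth positive probability density equals $\rho_\omega$ for a unique $\omega\in\K$ \cite{Yau}. A current of finite energy is determined by its Monge--Amp\`ere measure \cite{GZ07}.
\item[(F3)] If $T\in\T_{\Ent}$ and $\|\rho_T\|_{L^2(\nu)}\le R$, then $\varphi_T$ is H\"older continuous and $\|\varphi_T\|_\infty\le C(R)$ \cite{Kol98,Kol08}.
\item[(F4)] If $T_j\in\T_{\Ent}$ have bounded entropy and converge weakly to $T$, then $T\in\T_{\Ent}$ and $\rho_{T_j}\nu\to\rho_T\nu$ weakly. This follows from the strong compactness of sublevel sets of the entropy \cite[Theorem 2.17]{BBEGZ}.
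\item[(F5)] If $P:(0,\infty)\to\R$ is smooth with $P'>0$, the equation $\partial_t\varphi=P(\rho_{\theta+dd^c\varphi})$ has a smooth K\"ahler solution for all $t\ge0$, for every smooth K\"ahler initial datum \cite{PZ}. Since the equation is strictly parabolic, the solution is unique and depends smoothly on parameters.
\end{enumerate}

Every $U\in\DC$ has $P'=rU''>0$, so $U$ is convex and (F5) applies.

\begin{lemma}\label{lem:lsc}
If $U\in\DC$ is coercive, then $\U$ is weakly lower semicontinuous on $\T$. Moreover, every $T\in\T$ is a weak limit of forms $\omega_j\in\K$ with $\U(\omega_j)\to\U(T)$.
\end{lemma}

\begin{proof}
A sequence with $\U$ bounded has bounded entropy. So the first claim follows from (F4) and the lower semicontinuity of convex superlinear integral functionals.

If $\U(T)=\infty$, the second claim follows from the first and (F1). Otherwise let $f_j$ be the evolution of $\rho_T$, for time $1/j$, under the heat semigroup of a weighted Laplacian symmetric with respect to $\nu$. These densities are smooth and positive, they converge to $\rho_T$, and $\int U(f_j)\,d\nu\le\U(T)$ by Jensen's inequality. Let $\omega_j\in\K$ have density $f_j$. By (F4) every limit point of $\omega_j$ lies in $\T_{\Ent}$ and has density $\rho_T$. By (F2) it equals $T$.
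\end{proof}

\section{The Riemannian structure and a Bochner formula}\label{sec:riem}

\subsection{Horizontal vector fields}

We identify a real vector field $w=v+\bar v$ with its $(1,0)$--part $v$. For $\omega=ig_{j\bar k}\,dz^j\wedge d\bar z^k\in\K$ we set
\[
v^\flat:=g_{j\bar k}v^jd\bar z^k,\qquad |v|_\omega^2:=g_{j\bar k}v^j\bar v^k,\qquad
\langle v',v\rangle_\omega:=2\re\int v'^\flat(\bar v)\,d\nu .
\]
Then $\|v\|_\omega^2=\int\omega(w,Jw)\,d\nu$. We write $\nabla\psi$ for the field with $(\nabla\psi)^\flat=\dbar\psi$. The divergence is defined by $\int v(f)\,d\nu=-\int f\dv v\,d\nu$, so that locally $\dv v=\partial_jv^j-v^jF_j$.

Since $\mathcal L_w\omega=d(iv^\flat-i\overline{v^\flat})$, this form has type $(1,1)$ exactly when $\dbar v^\flat=0$. We then call $v$ \emph{compatible} with $\omega$. In this case Hodge theory gives
\[
v^\flat=\dbar\psi+\bar\beta,\qquad \mathcal L_w\omega=dd^c\re\psi,
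\]
with $\psi$ a complex function and $\beta$ a holomorphic $1$--form. We say that $v$ \emph{represents} the real function $u$ at $\omega$ if $-\mathcal L_w\omega=dd^cu$, that is, if $u+\re\psi$ is constant. The continuity equation says that $v_s$ represents $\partial_s\varphi_{\omega_s}$. A compatible field is \emph{null} if it represents $0$, that is, if $v^\flat=i\dbar H+\bar\beta$ with $H$ real.

\begin{definition}
A field $v$ is \emph{horizontal} if $D:=\dv v$ is real and $\int\beta(v)\,d\nu=0$ for every holomorphic $1$--form $\beta$. We denote by $\Hor_\omega$ the space of horizontal fields compatible with $\omega$.
\end{definition}

Horizontality does not depend on $\omega$, which will be essential. Let $C_0^\infty$ be the space of smooth real functions with zero $\nu$--mean.

\begin{lemma}\label{lem:hor}
Let $\omega\in\K$.
\begin{enumerate}
\item If $v$ is horizontal with divergence $D$, and $v'$ represents $u$ at $\omega$, then
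\begin{equation}\label{eq:pair}
\langle v',v\rangle_\omega=2\int uD\,d\nu .
\end{equation}
\item The maps sending $v\in\Hor_\omega$ to the function it represents, and to its divergence, are isomorphisms onto $C_0^\infty$. Their inverses depend smoothly on $\omega$. The representative of $u$ in $\Hor_\omega$ has the least norm among all representatives.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v'^\flat=\dbar\psi+\bar\beta$, then for any field $v$
\[
\langle v',v\rangle_\omega=-2\re\int\psi\,\overline{\dv v}\,d\nu+2\re\int\beta(v)\,d\nu .
\]
This gives (1). It also shows that $v$ is horizontal exactly when it is orthogonal to all null fields. Injectivity of both maps follows from (1) with $v'=v$.

A horizontal representative of $u$, and an element of $\Hor_\omega$ with divergence $D$, are obtained by minimizing respectively
\[
\int\big|-\dbar u+i\dbar H+\bar\beta\big|_\omega^2\,d\nu
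\qquad\text{and}\qquad
\int\Big(\big|\dbar\psi+\bar\beta\big|^2_\omega+2D\re\psi\Big)d\nu,
\]
over real $H$, complex $\psi$ and holomorphic $\beta$. For the measure $\omega^n$, which is comparable to $\nu$, the forms $\dbar\psi$ and $\bar\beta$ are orthogonal, and $\|\dbar\psi\|_{L^2}$ is a fixed multiple of $\|d\psi\|_{L^2}$. So both problems are coercive modulo constants. In each case the Euler--Lagrange system is a scalar elliptic equation coupled with finitely many linear conditions. Hence the solutions are smooth and depend smoothly on the data.
\end{proof}

The \emph{velocity} of a smooth curve $\omega_s$ is the field $v_s\in\Hor_{\omega_s}$ representing $\partial_s\varphi_{\omega_s}$. By the lemma, $W$ is the distance of a weak Riemannian metric on $\K$. As usual, it is also the infimum of the lengths $\int\|v_s\|_{\omega_s}ds$ of piecewise smooth curves.

\subsection{The calibration identity}

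For a field $v$, let $Q(v)\in C_0^\infty$ be defined by
\[
\int f\,Q(v)\,d\nu=\int f_{j\bar k}v^j\bar v^k\,d\nu\qquad\text{for all smooth }f .
\]
Then
\begin{equation}\label{eq:affine}
\|v\|^2_{\theta+dd^c\varphi}=\|v\|_\theta^2+4\int\varphi\,Q(v)\,d\nu .
\end{equation}
Let $v$ be horizontal with divergence $D$, and let $v'$ represent $u$ at $\omega'=\theta+dd^c\varphi'$. Expanding a square and using \eqref{eq:pair} and \eqref{eq:affine}, we obtain
\begin{equation}\label{eq:cal}
\|v'\|_{\omega'}^2=\|v'-v\|_{\omega'}^2+4\int uD\,d\nu-4\int\varphi'Q(v)\,d\nu-\|v\|_\theta^2 .
\end{equation}

As a first use, let $\omega_t=\theta+dd^c\varphi_t$ and $u_t$ be smooth families, and let $v_t\in\Hor_{\omega_t}$ represent $u_t$. Apply \eqref{eq:cal} with $v'=v_t$ and $v=v_{t_0}$. The first term on the right is $O((t-t_0)^2)$, and therefore
\begin{equation}\label{eq:normder}
\partial_t\|v_t\|^2_{\omega_t}=4\int(\partial_tu_t)\,D_t\,d\nu-4\int(\partial_t\varphi_t)\,Q(v_t)\,d\nu .
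\end{equation}

\subsection{The Bochner formula}

Let $U$ be smooth on $(0,\infty)$, and abbreviate $\rho=\rho_\omega$, $P=P(\rho)$, $P'=P'(\rho)$. Along a curve with velocity $v$ we have $\partial_s\omega^n=-\mathcal L_w\omega^n$. Together with $P'=\rho\,U''(\rho)$, this gives
\begin{equation}\label{eq:first}
\partial_s\rho=-2\re\dv(\rho v),\qquad
\partial_s\U(\omega_s)=2\re\int v(P)\,d\nu=-2\int PD\,d\nu .
\end{equation}
Comparing with \eqref{eq:pair}, we see that \eqref{eq:flow} is the negative gradient flow of $\U$. In particular $\U$ decreases along it. For $v\in\Hor_\omega$ define
\begin{equation}\label{eq:B}
\B_U(\omega,v):=\int\Big(P\,Q(v)+2P'D\,\re\dv(\rho v)\Big)d\nu .
\end{equation}
We will see that $2\B_U$ is the Hessian of $\U$. We also set
\[
N(v):=\partial_{\bar k}v^j\,\partial_j\bar v^k,\qquad \Ric(v,\bar v):=F_{j\bar k}v^j\bar v^k .
\]
These functions depend neither on the coordinates nor on $\omega$.

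\begin{proposition}[Bochner formula]\label{prop:bochner}
For $v\in\Hor_\omega$ we have $N(v)=|\dbar v|_\omega^2\ge0$ and
\begin{equation}\label{eq:bochner}
\B_U(\omega,v)=\int\Big[P\,\big(N(v)+\Ric(v,\bar v)\big)+\big(2\rho P'-P\big)D^2\Big]d\nu .
\end{equation}
In particular $\B_U\ge0$ if $\Ric(\nu)\ge0$ and $U\in\DC$.
\end{proposition}

\begin{proof}
Since $\omega$ is closed and $\dbar v^\flat=0$, the tensor $g_{j\bar k}\partial_{\bar l}v^j$ is symmetric in $k,l$. At a point where $g_{j\bar k}=\delta_{jk}$ we thus have $\partial_{\bar k}v^j=\partial_{\bar j}v^k$, and $N(v)=\sum|\partial_{\bar k}v^j|^2$.

In coordinates,
\[
Q(v)=e^F\partial_j\partial_{\bar k}\big(e^{-F}v^j\bar v^k\big)
=e^F\partial_j\Big(e^{-F}\big(\bar v^k\partial_{\bar k}v^j+v^jD\big)\Big),
\]
where we used that $D$ is real. We also have
\[
\partial_j\partial_{\bar k}v^j-F_j\partial_{\bar k}v^j=\partial_{\bar k}D+F_{j\bar k}v^j .
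\]
It follows that
\[
Q(v)=N(v)+\Ric(v,\bar v)+D^2+2\re v(D).
\]
An integration by parts gives
\[
2\int P\re v(D)\,d\nu=-2\int\big(PD^2+P'D\re v(\rho)\big)d\nu .
\]
On the other hand, $2P'D\re\dv(\rho v)=2\rho P'D^2+2P'D\re v(\rho)$. When we substitute in \eqref{eq:B}, the terms containing $v(\rho)$ cancel, and \eqref{eq:bochner} remains.
\end{proof}

\section{The metric space of currents}\label{sec:metric}

In this section we prove Theorem~\ref{thm:space}. We use the following pointwise fact twice. Suppose that $f$ is real, $c\ge0$, and
\[
\omega\ge2ic\,\partial f\wedge\dbar f,\qquad v^\flat=c\,b\,\dbar f .
\]
Then $|v|_\omega^2\le c|b||v(f)|$ and $2c|v(f)|^2\le|v|^2_\omega$, so that
\begin{equation}\label{eq:point}
2|v|_\omega^2\le c|b|^2 .
\end{equation}

\subsection{Two--sided bounds}

\begin{lemma}\label{lem:upper}
Inequality \eqref{eq:upper} holds on $\K$.
\end{lemma}

\begin{proof}
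Let $u=\varphi_{\omega_1}-\varphi_{\omega_0}\neq0$. Let $\chi$ be smooth and convex, with $\chi(x)=\max\{x,0\}$ for $|x|\ge\epsilon$. As $\tau$ runs over $\R$, the K\"ahler forms
\[
\omega_0+dd^c\chi(u+\tau)=(1-\chi')\omega_0+\chi'\omega_1+2i\chi''\partial u\wedge\dbar u
\]
go from $\omega_0$ to $\omega_1$, and are constant for large $|\tau|$. The derivative $\chi'(u+\tau)$ of the potential is represented by the field with $v^\flat=-\chi''\dbar u$. By \eqref{eq:point},
\[
\|v\|^2\le m(\tau):=\int\chi''(u+\tau)\,d\nu .
\]
Put $a=\|u\|_{L^2(\nu)}$. We have $\int m\,d\tau=1$, and $\int\tau^2m\,d\tau\to a^2$ as $\epsilon\to0$. Hence
\[
W(\omega_0,\omega_1)^2\le\Big(\int\sqrt m\,d\tau\Big)^2\le\int(\tau^2+a^2)\,m\,d\tau\int\frac{d\tau}{\tau^2+a^2}\longrightarrow2\pi a .\qedhere
\]
\end{proof}

Give $X$ the Riemannian metric with K\"ahler form $n\theta$, and let $W_2$ be its classical Wasserstein distance. Put $\nu_\theta:=\theta^n/V$ and $\mu_T:=T\wedge\theta^{n-1}/V$. The probability measure $\mu_T$ determines the Laplacian of $\varphi_T$, and hence determines $T$.

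\begin{lemma}\label{lem:lower}
If $\nu\ge c\,\nu_\theta$, then $W(\omega_0,\omega_1)\ge\sqrt c\,W_2(\mu_{\omega_0},\mu_{\omega_1})$.
\end{lemma}

\begin{proof}
Norms and traces refer to $n\theta$, so that $\mu_\omega=(\tr\omega)\,\nu_\theta$. Diagonalizing $\omega$ gives
\begin{equation}\label{eq:trace}
|\iota_w\omega|^2\le(\tr\omega)\;\omega(w,Jw).
\end{equation}
Along a solution of the continuity equation, for smooth $f$,
\[
\partial_s\int f\,d\mu_{\omega_s}=\frac1V\int df\wedge\iota_w\omega_s\wedge\theta^{n-1}=\int df(y_s)\,d\nu_\theta ,
\]
where $y_s$ is the vector field dual to $\iota_w\omega_s$, rotated by $\pm J$. So $\mu_{\omega_s}$ solves the classical continuity equation with velocity $y_s/\tr\omega_s$. By \eqref{eq:trace} its kinetic energy is at most $\int\omega_s(w,Jw)\,d\nu_\theta$. We conclude by the Benamou--Brenier formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
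By Lemma~\ref{lem:upper} and (F1), $W$ extends to a weakly continuous pseudodistance on $\T$, and both lemmas pass to the limit. By Lemma~\ref{lem:lower} it is a distance. Since $\T$ is weakly compact, $W$ induces the weak topology. Thus $(\T,W)$ is the completion of the length space $\K$. Being compact, it is geodesic.

Let now $p_s$ be a smooth curve of polynomials avoiding the discriminant, with zero sets $Z_s$. The measure $\mu_{T_{p_s}}$ is the normalized volume of $Z_s$. By \cite{ACL}, its squared $W_2$--speed is
\[
e(s):=\frac1{d\,\vol(\CP^{n-1})}\int_{Z_s}\frac{|\dot p_s|^2}{\|\nabla^\C p_s\|^2}\,d\vol_{Z_s},
\]
and the inner Wasserstein length is $\int\sqrt e\,ds$. By Lemma~\ref{lem:lower} with $c=1$, the $W$--length is at least this number.

For the opposite inequality, let $|p|$ be the pointwise Fubini--Study norm. Put $x=\log|p_s|^2$, $\kappa=1/(4nd)$ and $\chi(x)=\log(e^x+\epsilon)$. The forms
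\[
\omega^\epsilon_s:=\theta+\kappa\,dd^c\chi(x)=(1-\chi')\theta+2i\kappa\chi''\,\partial x\wedge\dbar x
\]
extend to K\"ahler forms on $\CP^n$, and converge to $T_{p_s}$ as $\epsilon\to0$. The function $\psi=-2\kappa\chi'\,\dot p/p$ is smooth on $\CP^n$, and $\nabla\psi$ represents $\partial_s(\kappa\chi(x))$. Off $Z_s$ we have $\dbar\psi=-2\kappa\chi''(\dot p/p)\,\dbar x$. So \eqref{eq:point} gives
\[
\|\nabla\psi\|^2_{\omega_s^\epsilon}\le4\kappa\int\frac{\epsilon\,|\dot p_s|^2}{(|p_s|^2+\epsilon)^2}\,d\nu .
\]
The kernel $\epsilon/(|\zeta|^2+\epsilon)^2$ has integral $\pi$ on $\C$ and concentrates at $0$. Moreover $\vol(\CP^n)=\frac\pi n\vol(\CP^{n-1})$. By the coarea formula, the right--hand side therefore tends to $e(s)$, uniformly in $s$. Hence $W(T_{p_a},T_{p_b})\le\int_a^b\sqrt e\,ds$ for all $a<b$.
\end{proof}

\begin{remark}
For $n=1$, $V=1$ and $\nu=\theta$, formula \eqref{eq:W} is the Benamou--Brenier formula restricted to smooth positive densities. The restriction does not change the infimum \cite{OW}, so $W=W_2$.
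\end{remark}

\subsection{The metric speed}

\begin{lemma}\label{lem:speed}
If a smooth curve $\omega_s\in\K$ has velocity $v_0$ at $s=0$, then $W(\omega_0,\omega_h)=h\|v_0\|_{\omega_0}+o(h)$ as $h\downarrow0$.
\end{lemma}

\begin{proof}
The upper bound is clear. For the lower bound, join $\omega_0$ to $\omega_h$ by a curve $\omega'$ of length at most $W(\omega_0,\omega_h)+h^2$. It stays at distance $O(h)$ from $\omega_0$. By \eqref{eq:affine} and Theorem~\ref{thm:space}, $\|v_0\|_{\omega'}=\|v_0\|_{\omega_0}+o(1)$ along it. Integrating \eqref{eq:pair} along $\omega'$, with the fixed horizontal field $v_0$, gives
\[
2\int(\varphi_{\omega_h}-\varphi_{\omega_0})\dv v_0\,d\nu\le\big(\|v_0\|_{\omega_0}+o(1)\big)\big(W(\omega_0,\omega_h)+h^2\big).
\]
Again by \eqref{eq:pair}, the left--hand side is $h\|v_0\|^2_{\omega_0}+O(h^2)$.
\end{proof}

\section{Gradient flows and displacement convexity}\label{sec:direct}

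\subsection{The evolution of the energy of a curve}

Let $U\in\DC$, let $\omega_s$ be a smooth curve in $\K$, and let $a(s)\ge0$ be smooth. Put $\omega_{s,t}:=S_{a(s)t}\,\omega_s$, and let $v_{s,t}$ be the velocity of $s\mapsto\omega_{s,t}$.

\begin{lemma}\label{lem:action}
Without any assumption on $\Ric(\nu)$,
\begin{equation}\label{eq:action}
\tfrac12\partial_t\|v_{s,t}\|^2_{\omega_{s,t}}+a'(s)\,\partial_s\U(\omega_{s,t})=-2a(s)\,\B_U(\omega_{s,t},v_{s,t}).
\end{equation}
\end{lemma}

\begin{proof}
Choose the potentials so that $\partial_t\varphi=aP$. Additive constants play no role in \eqref{eq:normder}. By \eqref{eq:first}, the function $u=\partial_s\varphi$ satisfies
\[
\partial_tu=a'P-2aP'\re\dv(\rho v).
\]
Then \eqref{eq:normder} and \eqref{eq:B} give $\partial_t\|v\|^2=4a'\int PD\,d\nu-4a\B_U$. We conclude by the second identity in \eqref{eq:first}.
\end{proof}

For the rest of this section we assume $\Ric(\nu)\ge0$, so that the right--hand side of \eqref{eq:action} is nonpositive.

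\begin{proof}[Proof of $(1)\Rightarrow(3)$ in Theorem~\ref{thm:main}]
With $a\equiv1$, identity \eqref{eq:action} shows that $S_t$ does not increase the energy of any smooth curve.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Take $a(s)=s$, and integrate \eqref{eq:action} over $s\in[0,1]$ and $t\in[0,\tau]$. The curve $\omega_{s,\tau}$ joins $\omega_0$ to $S_\tau\omega_1$, and $\U(S_t\omega_1)\ge\U(S_\tau\omega_1)$ for $t\le\tau$. Hence
\[
\tfrac12W(\omega_0,S_\tau\omega_1)^2+\tau\big(\U(S_\tau\omega_1)-\U(\omega_0)\big)\le\tfrac12\int_0^1\|v_{s,0}\|_{\omega_s}^2\,ds .
\]
Minimizing over curves gives \eqref{eq:EVI} on $\K$.

The maps $S_t$ are $1$--Lipschitz on the dense subset $\K$, and have continuous orbits there. So they extend to a continuous semigroup on $\T$. To obtain \eqref{eq:EVI} in general, approximate $T$ by any sequence in $\K$, approximate $T'$ as in Lemma~\ref{lem:lsc}, and use lower semicontinuity for the term $\U(S_tT)$.

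Let now $U=r\log r$. The entropy bound is \eqref{eq:EVI} with $T'=\omega_\nu$. It shows that every limit point of $T_t$ as $t\to\infty$ has entropy zero, and so equals $\omega_\nu$ by (F2). Finally, if $\omega_j\in\K$ converge to $T$, then for each $t>0$ the forms $S_t\omega_j$ converge to $T_t$ with bounded entropy. By (F4) their Monge--Amp\`ere measures converge to that of $T_t$. By dominated convergence in $t$, the equation passes to the limit.
\end{proof}

\subsection{Convexity along all geodesics}

\begin{proof}[Proof of $(1)\Rightarrow(2)$ in Theorem~\ref{thm:main}]
We may assume that $\U(T_0)$ and $\U(T_1)$ are finite. Suppose first that $U$ is coercive; we argue as in \cite{DS}. By the triangle inequality, every $T\in\T$ satisfies
\[
(1-s)W(T,T_0)^2+sW(T,T_1)^2\ge s(1-s)W(T_0,T_1)^2,
\]
and equality holds for $T=T_s$. Apply \eqref{eq:EVI} with $T=T_s$, once with $T'=T_0$ and once with $T'=T_1$. Add the results with weights $1-s$ and $s$. The distance terms have a nonnegative sum, so
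\[
\U(S_tT_s)\le(1-s)\U(T_0)+s\,\U(T_1).
\]
We let $t\to0$ and use Lemma~\ref{lem:lsc}.

In particular $T_s\in\T_{\Ent}$ whenever $T_0,T_1\in\T_{\Ent}$. For a general $U\in\DC$, the function $U+\epsilon\,r\log r$ belongs to $\DC$ and is coercive. We apply the previous case and let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:geo}]
For (1), use $U=r^m$, take $m$--th roots and let $m\to\infty$. H\"older continuity follows from (F3). For (2), use $U=-\sqrt r$ and the inequality $\int\sqrt{\rho}\,d\nu\le\nu(\{\rho>0\})^{1/2}$, which is an equality at the endpoints.
\end{proof}

\section{From convexity to curvature}\label{sec:converse}

We now drop the assumption on $\Ric(\nu)$. We first produce directions in which $\B_U<0$. We then show that such directions contradict convexity, even though geodesics are not known to be smooth.

\subsection{Negative directions}

\begin{lemma}\label{lem:jets}
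Let $\omega\in\K$, $x_0\in X$ and $e\in T^{1,0}_{x_0}X$. There is $v\in\Hor_\omega$ such that $v=e$, $\dbar v=0$, $D=0$ and $dD=0$ at $x_0$.
\end{lemma}

\begin{proof}
Take holomorphic coordinates centered at $x_0$ with $g_{j\bar k}(0)=\delta_{jk}$. We show that the linear map
\[
\Lambda:\Hor_\omega\to\C^n\oplus\mathrm{Sym}^2\C^n\oplus\R\oplus\R^{2n},\qquad
v\mapsto\big(v^j,\ \partial_{\bar k}v^j,\ D,\ dD\big)(0),
\]
is onto. Let $u\in C_c^\infty(\C^n)$ be real and put $u_\epsilon(z)=u(z/\epsilon)$. Let $v_\epsilon=\nabla u_\epsilon-y_\epsilon\in\Hor_\omega$ be the representative of $-u_\epsilon$, so that $y_\epsilon$ is null and orthogonal to $v_\epsilon$.

If $\nu$ is replaced by $\omega^n$, gradients of real functions are orthogonal to null fields. Indeed, the $\dbar$--Laplacian of a K\"ahler metric is a real operator, and the forms $\bar\beta$ are harmonic. Now $\nu=\omega^n/(V\rho)$, and $\rho=\rho(x_0)+O(\epsilon)$ on the support of $u_\epsilon$. Therefore
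\[
\|y_\epsilon\|^2=\langle\nabla u_\epsilon,y_\epsilon\rangle\le C\epsilon\|\nabla u_\epsilon\|\,\|y_\epsilon\|,
\qquad\text{so}\qquad \|y_\epsilon\|\le C\epsilon^{n}.
\]
Thus the rescaled field $\epsilon\,y_\epsilon(\epsilon\zeta)$ tends to zero in $L^2$ of the unit ball.

On the coordinate ball, $y_\epsilon=i\nabla H_\epsilon$ with $H_\epsilon$ real. Since $\dv v_\epsilon$ is real, $H_\epsilon$ solves the elliptic equation
\[
\re\dv\nabla H_\epsilon=\im\dv\nabla u_\epsilon .
\]
In the variable $\zeta=z/\epsilon$, the operator $\epsilon^2\dv\nabla$ converges smoothly to the real operator $\Delta=\sum\partial_j\partial_{\bar j}$. So the rescaled right--hand side tends to zero smoothly. By interior estimates, $\epsilon\,y_\epsilon(\epsilon\zeta)\to0$ smoothly near the origin.

Consequently the four components of $\Lambda v_\epsilon$, multiplied by $\epsilon,\epsilon^2,\epsilon^2,\epsilon^3$, converge to
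\[
\big(u_{\bar j},\ u_{\bar j\bar k},\ \Delta u,\ d\Delta u\big)(0).
\]
These values can be prescribed freely. Choosing finitely many $u$ for which they form a basis, and then $\epsilon$ small, we see that $\Lambda$ is onto.
\end{proof}

\begin{proposition}\label{prop:neg}
If $\Ric(\nu)$ is not semipositive, there are $\omega\in\K$ and $v\in\Hor_\omega$ such that $\B_U(\omega,v)<0$ for $U=r^m$ and all large $m$.
\end{proposition}

\begin{proof}
Let $\Ric(e,\bar e)<0$ at $x_0$. By (F2) we can choose $\omega$ so that $\rho$ attains its maximum only at $x_0$, with nondegenerate Hessian. Take $v$ from Lemma~\ref{lem:jets}. For $U=r^m$ we have $P=(m-1)r^m$. So, by \eqref{eq:bochner}, $\B_U$ is a positive multiple of
\[
\int\Big(N(v)+\Ric(v,\bar v)+(2m-1)D^2\Big)d\pi_m,\qquad\pi_m:=\frac{\rho^m\nu}{\int\rho^m\,d\nu}.
\]
By Laplace's method, $\pi_m\to\delta_{x_0}$ and $\int\mathrm{dist}(\cdot,x_0)^4\,d\pi_m=O(m^{-2})$. Since $D^2=O(\mathrm{dist}(\cdot,x_0)^4)$ and $N(v)(x_0)=0$, the integral tends to $\Ric(e,\bar e)<0$.
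\end{proof}

\subsection{Approximate geodesics and their midpoints}

\begin{proposition}\label{prop:mid}
Let $U$ be convex and continuous on $[0,\infty)$, and smooth on $(0,\infty)$. Suppose that $\B_U(\omega_0,v_0)<0$ for some $\omega_0\in\K$ and $v_0\in\Hor_{\omega_0}$. Then there is a smooth curve $\omega_s\in\K$ through $\omega_0$ with the following property. For every $R>0$ and all sufficiently small $h>0$, every $W$--midpoint $T\in\T_{\Ent}$ of $\omega_{-h}$ and $\omega_h$ with $\|\rho_T\|_{L^2(\nu)}\le R$ satisfies
\[
2\,\U(T)>\U(\omega_{-h})+\U(\omega_h).
\]
\end{proposition}

\begin{proof}
Fix $k=17$. The constants below do not depend on $h$ or $T$.

\smallskip
\textbf{Step 1: the curve.} We look for $\omega_s=\theta+dd^c\varphi_s$, with $\varphi_s\in C_0^\infty$ polynomial in $s$ and with initial velocity $v_0$, such that
\begin{equation}\label{eq:geo}
E_s:=\partial_sD_s+Q(v_s)=O(s^k)\quad\text{uniformly on }X .
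\end{equation}
Here $v_s$ is the velocity and $D_s$ its divergence. By Lemma~\ref{lem:hor}, $D_s=G_{\omega_s}\partial_s\varphi_s$, where $G_\omega$ is an automorphism of $C_0^\infty$ depending smoothly on $\omega$. Hence $\partial_s^jE_s|_{s=0}$ equals $G_{\omega_0}\partial_s^{j+2}\varphi_s|_{s=0}$ plus an element of $C_0^\infty$ determined by the lower derivatives of $\varphi_s$ at $0$. So the coefficients of $\varphi_s$ can be chosen recursively to achieve \eqref{eq:geo}.

Differentiating \eqref{eq:first} and using $E_0=0$, we find $\partial_s^2\U(\omega_s)|_{s=0}=2\B_U(\omega_0,v_0)$. Thus
\begin{equation}\label{eq:taylor}
\U(\omega_{-h})+\U(\omega_h)=2\,\U(\omega_0)+2\B_U(\omega_0,v_0)\,h^2+o(h^2).
\end{equation}

\smallskip
\textbf{Step 2: calibration.} Let $\omega'_s$, $s\in[-h,h]$, be a piecewise smooth curve in $\K$ with the same endpoints as $\omega_s$. Let $\varphi'_s$ be its normalized potentials and $v'_s$ its velocity. We integrate \eqref{eq:cal} in $s$ and integrate by parts:
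\[
\int_{-h}^h\|v'\|^2_{\omega'}\,ds=\int_{-h}^h\|v'-v\|^2_{\omega'}\,ds+4\Big[\int\varphi'D\,d\nu\Big]_{-h}^h-4\int_{-h}^h\!\int\varphi'E\,d\nu\,ds-\int_{-h}^h\|v\|_\theta^2\,ds .
\]
Subtract the same identity written for $\omega'=\omega$. Normalized potentials are bounded in $L^1$ by (F1), so \eqref{eq:geo} yields
\begin{equation}\label{eq:excess}
\int_{-h}^h\|v'-v\|^2_{\omega'}\,ds\le\int_{-h}^h\|v'\|^2_{\omega'}\,ds-\int_{-h}^h\|v\|^2_{\omega}\,ds+Ch^{k}.
\end{equation}

\smallskip
\textbf{Step 3: midpoints are close to $\omega_0$.} Let $T$ be a midpoint, and take $\omega'_0\in\K$ close to $T$. Join $\omega_{-h}$ to $\omega'_0$ on $[-h,0]$, and $\omega'_0$ to $\omega_h$ on $[0,h]$, by almost optimal curves. The total energy is then as close as we wish to
\[
\frac{W(\omega_{-h},\omega_h)^2}{2h}\le\int_{-h}^h\|v\|_\omega^2\,ds .
\]
By \eqref{eq:excess} we may assume that $\int_{-h}^h\|v'-v\|^2_{\omega'}\,ds\le Ch^k$.

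Let $\Phi_s$ be the flow of $w_s=v_s+\bar v_s$, with $\Phi_0=\mathrm{id}$, and put $w'=v'+\bar v'$. The continuity equations give
\[
\Phi_s^*\omega_s=\omega_0,\qquad\partial_s\Phi_s^*\omega'_s=d\,\Phi_s^*\iota_{w-w'}\omega'_s .
\]
Since $\omega'_{-h}=\omega_{-h}$, it follows that
\[
\omega'_0-\omega_0=d\lambda,\qquad\lambda:=\int_{-h}^0\Phi_s^*\iota_{w-w'}\omega'_s\,ds .
\]
By \eqref{eq:trace}, the Cauchy--Schwarz inequality and $\int\tr\omega'_s\,d\nu_\theta=1$, we have $\|\lambda\|_{L^1}\le Ch^{k/2}$.

The Laplacian of $\varphi'_0-\varphi_0$ is a constant multiple of $\tr d\lambda$, and the gradient of the Green function of $\theta$ is uniformly integrable. Hence $\|\varphi'_0-\varphi_0\|_{L^1}\le C\|\lambda\|_{L^1}$. Letting $\omega'_0\to T$, we conclude that $u:=\varphi_T-\varphi_0$ satisfies
\[
\|u\|_{L^1}\le Ch^{k/2}.
\]

\smallskip
\textbf{Step 4: conclusion.} Assume $\|\rho_T\|_{L^2}\le R$. By (F3), $u$ is uniformly bounded, so $\|u\|_{L^2}\le Ch^{k/4}$. Put
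\[
f=U'(\rho_{\omega_0}),\qquad\Theta=\sum_{j=0}^{n-1}T^j\wedge\omega_0^{n-1-j}.
\]
Then $T^n-\omega_0^n=dd^cu\wedge\Theta$. Integration by parts, valid for bounded potentials, and the Cauchy--Schwarz inequality give
\[
\Big|\int f\,(T^n-\omega_0^n)\Big|^2\le\int df\wedge d^cf\wedge\Theta\cdot\int du\wedge d^cu\wedge\Theta\le C\int u\,(\omega_0^n-T^n)\le C\|u\|_{L^2}.
\]
By convexity of $U$,
\[
\U(T)\ge\U(\omega_0)+\int f\,(\rho_T-\rho_{\omega_0})\,d\nu\ge\U(\omega_0)-Ch^{k/8}.
\]
Since $k/8>2$, comparison with \eqref{eq:taylor} proves the claim.
\end{proof}

\begin{remark}
If a smooth curve satisfies $\partial_sD+Q(v)=0$ exactly, the error term in \eqref{eq:excess} vanishes on any time interval. Such a curve is therefore a minimizing geodesic for as long as it exists.
\end{remark}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Suppose that $\Ric(\nu)$ is not semipositive. By Proposition~\ref{prop:neg} there are $\omega_0$ and $v_0$ with $\B_U(\omega_0,v_0)<0$ for $U=r^m$ and all large $m$. Fix such an $m\ge2$, and let $\omega_s$ be the curve of Proposition~\ref{prop:mid}.

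A midpoint $T$ with $2\,\U(T)\le\U(\omega_{-h})+\U(\omega_h)$ would lie in $\T_{\Ent}$, with $\|\rho_T\|_{L^2}$ bounded independently of $h$. Proposition~\ref{prop:mid} excludes this for small $h$. So (2) fails along every geodesic from $\omega_{-h}$ to $\omega_h$.

Moreover, \eqref{eq:action} with $a\equiv1$ shows that, for small $t>0$, the velocity of $s\mapsto S_t\omega_s$ at $s=0$ has norm strictly larger than $\|v_0\|_{\omega_0}$. By Lemma~\ref{lem:speed}, $W(S_t\omega_0,S_t\omega_h)>W(\omega_0,\omega_h)$ for small $h$. So (3) fails as well.
\end{proof}

\subsection{Sharpness of the exponent}

\begin{proposition}\label{prop:sharp}
Let $X=\CP^n$, $0<m<\frac12$ and $U=-r^m$. There are two K\"ahler forms such that $\U$ is not convex along any geodesic joining them.
\end{proposition}

\begin{proof}
On $\C^n\subset\CP^n$ put $x=\log|z|^2$ and $v=a(x)\sum z_j\partial_j$, where $a\in C_c^\infty(\R)$ is real. Since $\nu$ is proportional to $(1+|z|^2)^{-n-1}\mathrm{Leb}$, we compute
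\[
D=a'+a\Big(n-\frac{(n+1)e^x}{1+e^x}\Big),\qquad N(v)=(a')^2,\qquad\Ric(v,\bar v)=\frac{(n+1)a^2e^x}{(1+e^x)^2}.
\]
Thus $v$ is horizontal. It is compatible with every $U(n)$--invariant $\omega\in\K$, because $v^\flat$ is then a function of $x$ times $\dbar x$. By \eqref{eq:bochner},
\[
\B_U(\omega,v)=(1-m)\int\rho^m\,b\,d\nu,\qquad b:=N(v)+\Ric(v,\bar v)-(1-2m)D^2,
\]
and the function $b$ does not depend on $\omega$.

Choose $a\equiv1$ on a compact interval $I$, so far to the left that $b<0$ on $I$. By (F2) we can choose an invariant $\omega$ with $\rho\ge1$ on the middle third of $I$, and $\rho\le\epsilon$ on $\operatorname{supp}a\setminus I$. For small $\epsilon$ we get $\B_U(\omega,v)<0$.

By Corollary~\ref{cor:geo}, all midpoints of the forms $\omega_{\pm h}$ of Proposition~\ref{prop:mid} have uniformly bounded densities. That proposition therefore applies to all of them.
\end{proof}

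\end{document}
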